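# Hoeffding's inequality for Markov chains from Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Rao's Hoeffding inequality for Markov chains, with a better constant, from one application each of Cauchy–Schwarz, Jensen's inequality and the spectral gap. A second short argument differentiates one quadratic form and completes a square. It gives the optimal constant of Fan, Jiang and Sun. Neither proof uses a moment expansion, an eigenvalue or resolvent calculation, a reduction to two points, or the classical Hoeffding lemma.

## 1. The theorem, previous proofs, and what is new

Let $(Y_i)_{i\ge1}$ be a stationary Markov chain with stationary law $\pi$ and transition operator $Ag(x)=\mathbb E[g(Y_2)\mid Y_1=x]$. The state space is arbitrary, and the chain need not be reversible. All functions are real, bounded and measurable. We write $\pi(g)$ and $\operatorname{Var}(g)$ for the mean and variance under $\pi$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2(\pi)$. Let $E_\pi g$ be the constant function $\pi(g)$, and put
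$$\lambda=\|A-E_\pi\|_{L_2(\pi)\to L_2(\pi)}.$$
Fix functions $f_1,\dots,f_n$ with $\pi(f_i)=0$ and numbers $a_1,\dots,a_n\ge0$, not all zero. Set
$$S=\sum_{i=1}^n f_i(Y_i),\qquad \sigma=\Big(\sum_{i=1}^n a_i^2\Big)^{1/2}.$$

Rao's theorem [11, Theorem 1.1] states that, on a finite state space, if $|f_i|\le a_i$ for all $i$, then
$$\Pr[|S|\ge u\sigma]\le 2\exp\Big(-\frac{(1-\lambda)u^2}{64e}\Big)\qquad(u\ge0).\tag{1}$$
This is trivial if $\lambda\ge1$, so we assume $\lambda<1$ throughout.

**Previous proofs.** The independent case is due to Hoeffding [7]. Bounds for chains and functions with a common range were given by Gillman [3], León and Perron [9], Healy [6], Chung, Lam, Liu and Mitzenmacher [1], and Miasojedow [10], among others. Three proofs cover unequal $a_i$.

- Rao [11] expands the even moments of $S$ into monomials, bounds each monomial, and sums the bounds using matrix norm interpolation.
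- Fan, Jiang and Sun [2] independently obtained the optimal constant, stated as Theorem B below. They use spectral analysis and comparison with a two-state chain.
- Kachaiev [8] gave a much shorter proof of the optimal bound in 2026, using an operator factorization and a rank-one resolvent criterion. It is the simplest previous proof that I know.

**What is new.** The contribution is a pair of proofs; the inequalities themselves are known.

**Theorem A.** *If $|f_i|\le a_i$ for all $i$, then for all $u\ge0$,*
$$\Pr[|S|\ge u\sigma]\le 2\exp\Big(-\frac{(1-\lambda^2)u^2}{8}\Big).$$

Since $1-\lambda^2\ge1-\lambda$, this implies (1). Section 2 alone is therefore a complete proof of Rao's theorem at full strength. Section 3 shows that the optimal constant can also be had with little work.

**Theorem B** (Fan–Jiang–Sun). *If each $f_i$ takes values in an interval of length $2a_i$, then for all $u\ge0$,*
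$$\Pr[|S|\ge u\sigma]\le 2\exp\Big(-\frac{1-\lambda}{1+\lambda}\cdot\frac{u^2}{2}\Big).$$

## 2. Proof of Theorem A

Stationarity and the identity $Ag-\pi(g)=(A-E_\pi)(g-\pi(g))$ give
$$\pi(Ag)=\pi(g),\qquad \operatorname{Var}(Ag)\le\lambda^2\operatorname{Var}(g).\tag{2}$$

The idea is that multiplication by $e^f$ can increase the norm of a function substantially only if the result is far from constant. In that case $A$ shrinks it again.

**Lemma 1.** *If $\pi(f)=0$, $|f|\le a$ and $h>0$, then*
$$\|A(e^fh)\|\le \exp\Big(\frac{2a^2}{1-\lambda^2}\Big)\,\|h\|.$$

*Proof.* Put $g=e^fh$, and scale $h$ so that $\|g\|=1$. Let $m$ and $s$ be the mean and standard deviation of $g$, so that $m^2+s^2=1$. By $\pi(f)=0$ and Cauchy–Schwarz,
$$\pi(fg^2)=\pi\big(f\,(g-m)(g+m)\big)\le a\,\|g-m\|\,\|g+m\|\le 2as.$$
By Jensen's inequality for the probability measure $g^2\,d\pi$,
$$\|h\|^2=\pi(e^{-2f}g^2)\ge e^{-2\pi(fg^2)}\ge e^{-4as}.$$
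By (2),
$$\|Ag\|^2\le m^2+\lambda^2s^2=1-(1-\lambda^2)s^2\le e^{-(1-\lambda^2)s^2}.$$
Hence $\|Ag\|^2/\|h\|^2\le e^{4as-(1-\lambda^2)s^2}\le e^{4a^2/(1-\lambda^2)}$. ∎

*Proof of Theorem A.* Fix $\theta\in\mathbb R$ and define
$$g_{n+1}=1,\qquad g_i=e^{\theta f_i}Ag_{i+1}\quad(1\le i\le n).\tag{3}$$
By the Markov property, $g_i(x)=\mathbb E\big[e^{\theta\sum_{j\ge i}f_j(Y_j)}\mid Y_i=x\big]$. Apply Lemma 1 with $f=\theta f_i$ and $h=Ag_{i+1}$, for $i=1,\dots,n$. Since $Ag_{n+1}=1$, we get
$$\mathbb E e^{\theta S}=\pi(g_1)=\pi(Ag_1)\le\|Ag_1\|\le e^{K\theta^2\sigma^2/2},\qquad K=\frac4{1-\lambda^2}.$$
Markov's inequality with $\theta=\pm u/(K\sigma)$ now gives $\Pr[|S|\ge u\sigma]\le2e^{-u^2/(2K)}$. ∎

This completes the proof of (1).

## 3. The optimal constant: proof of Theorem B

We keep (2) and (3), and replace Lemma 1 by an estimate in which the weight on the variance moves. For $0<t<1$, define
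$$V_t(g)=\pi(g)^2+\Big(\frac1t-1\Big)\operatorname{Var}(g).$$

**Lemma 2.** *Let $0<p<q<1$. If $\pi(f)=0$ and $f$ takes values in an interval of length $2a$, then for every $h$,*
$$V_q(e^fh)\le e^{a^2/(q-p)}\,V_p(h).$$

*Proof.* Put $F=f/(q-p)$ and $b=a/(q-p)$. For $t\in[p,q]$, let
$$g=e^{(t-p)F}h,\qquad m=\pi(g),\qquad z=g-m,$$
and set
$$\Phi(t)=V_t(g)=m^2+\Big(\frac1t-1\Big)\|z\|^2.$$
It suffices to show that $\Phi'\le b^2\Phi$, since then $\Phi(q)\le e^{b^2(q-p)}\Phi(p)$, which is the claim.

Boundedness lets us differentiate under the integral. We have $m'=\pi(Fg)$ and, since $\pi(z)=0$, also $\langle z,z'\rangle=\langle z,Fg\rangle$. Thus
$$\Phi'=-\|z/t\|^2+2\,\pi\Big(F\,(m+z)\big(m+(\tfrac1t-1)z\big)\Big).$$
Put $k=m+(1-t)z$. The product multiplying $F$ equals $m^2+zk/t$, and $\pi(Fm^2)=0$. Therefore
$$\Phi'=-\|z/t\|^2+2\langle z/t,\,Fk\rangle.\tag{4}$$

*The case $|f|\le a$, which is Rao's hypothesis.* Completing the square in (4) gives
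$$\Phi'\le\|Fk\|^2\le b^2\big(m^2+(1-t)^2\|z\|^2\big)\le b^2\Phi,$$
as required.

*The case of a general interval.* Here $|F-c|\le b$ for some constant $c$. For any function $w$, with $r=\|w\|$, both $F$ and $w^2-r^2$ have mean zero. Also $\|w\pm r\|^2=2r(r\pm\pi(w))$. Cauchy–Schwarz therefore gives
$$\pi(Fw^2)=\pi\big((F-c)(w^2-r^2)\big)\le b\,\|w-r\|\,\|w+r\|=2br\sqrt{\operatorname{Var}(w)}.\tag{5}$$
Take $w=m/2+(1-t)z$. Then $w^2=m^2/4+(1-t)zk$ and $\sqrt{\operatorname{Var}(w)}=(1-t)\|z\|$. Since $4t(1-t)\le1$,
$$4r^2=m^2+4(1-t)^2\|z\|^2\le\Phi.$$
Dividing (5) by $1-t$ yields $\langle z,Fk\rangle\le b\|z\|\sqrt\Phi$. So (4) gives
$$\Phi'\le-\|z/t\|^2+2b\,\|z/t\|\sqrt\Phi\le b^2\Phi.\qquad∎$$

*Proof of Theorem B.* We may assume $\lambda>0$. Indeed, (2) remains true when $\lambda$ is increased, so the case $\lambda=0$ follows by a limit. Choose
$$p=\frac{\lambda}{1+\lambda},\qquad q=\frac1{1+\lambda},\qquad K=\frac1{q-p}=\frac{1+\lambda}{1-\lambda}.$$
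The variance has weight $1/\lambda$ in $V_p$ and weight $\lambda$ in $V_q$. Hence (2) gives $V_p(Ag)\le V_q(g)$ for every $g$. By Lemma 2, the functions in (3) satisfy
$$V_q(g_i)\le e^{K\theta^2a_i^2}\,V_p(Ag_{i+1})\le e^{K\theta^2a_i^2}\,V_q(g_{i+1}).$$
Since $V_q(1)=1$,
$$\big(\mathbb Ee^{\theta S}\big)^2=\pi(g_1)^2\le V_q(g_1)\le e^{K\theta^2\sigma^2}.$$
Markov's inequality with $\theta=\pm u/(K\sigma)$ finishes the proof. ∎

## 4. Comparison and credit

Kachaiev's proof [8] shares with ours the standard recursion (3) and the final use of Markov's inequality. In between, it takes the following steps.

1. It factors $A$ through the square root of the León–Perron operator $Q=\lambda I+(1-\lambda)E_\pi$.
2. It reduces the norm of a rank-one perturbation of a multiplication operator to a scalar resolvent condition.
3. It proves a separate calculus proposition to show that the resolvent's denominator is positive.
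4. It proves that $x\mapsto e^{\theta x}/(r-\lambda e^{\theta x})$ is convex, to pass to the endpoints of the range.
5. It rewrites the endpoint condition as a quadratic inequality in $r$ and applies weighted AM–GM.
6. It applies the classical Hoeffding lemma to an auxiliary Bernoulli variable.

For Rao's theorem, the three displayed lines in the proof of Lemma 1 replace all six steps. The saving comes from normalizing the output $g=e^fh$ and bounding the input $h$ from below. Jensen's inequality then points in the right direction, so there is no Taylor remainder to control and no restriction on the size of $\theta a_i$.

For the optimal constant, step 1 becomes the inequality $V_p(Ag)\le V_q(g)$. Steps 2–6 are replaced by the identity (4) and a completed square, with (5) added for general intervals. Hoeffding's lemma comes out as the case $n=1$, $\lambda=0$.

Several ingredients have earlier sources.

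- Splitting a function into its mean and its fluctuation is standard for expander walks [1, 6].
- Inequality (5) and its simpler version in Lemma 1 are forms of the classical comparison between total variation and Hellinger distance. Guillin, Léonard, Wu and Yao [5, Section 3] combine such a bound with a spectral gap to prove a continuous-time Hoeffding inequality. Lemma 1 is a direct discrete-time analogue of their argument. See [12] for the discrete-time transport-information theory.
- With $p$ and $q$ as in the proof of Theorem B, $V_q$ is the quadratic form of the operator $Q$ from [9]. For these values, the statement of Lemma 2 is equivalent to the one-step bound in [2, 8]. To my knowledge, its proof through the family $V_t$ is new.
- Differentiating a norm whose parameter moves with the flow is borrowed from Gross's proof of hypercontractivity [4].

No result from these papers is assumed in Sections 2 and 3.
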